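\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\AC}{\mathcal{A}^{\mathcal{C}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tu}{\tilde u}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}[1]{\textit{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title[Exact fairness and efficiency]{Exact fairness and efficiency under participation constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Echenique, Miralles and Zhang introduced a notion of justified envy for allocation problems with reservation utilities. They reconciled it with individual rationality and efficiency approximately, in weakened forms, or under side conditions. We prove that every problem in their model with quasi-concave utilities has an allocation that is individually rational, Pareto optimal and free of justified envy. Moreover, every envied agent receives exactly her reservation utility. The result extends to convex constraints on individuals and on group totals, and, for linear utilities, to all polyhedral constraints. It fails for general convex constraints, even when they form a bihierarchy.
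\end{abstract}

\maketitle

\section{Introduction}

When agents are entitled to different reservation utilities, some envy may be unavoidable. \citet{EMZ}, henceforth EMZ, propose to object only to \emph{justified} envy: Alice's envy of Bob counts if Bob would still reach his reservation utility with Alice's bundle. Their proposal raises a basic question. Is there always an allocation that is individually rational, Pareto optimal, and free of justified envy?

The main theorem of EMZ gives a partial answer.\footnote{We number their results as in the May 2020 version, arXiv:1908.04336.} For concave utilities, it delivers the three properties approximately. It also delivers exact individual rationality together with \emph{weak} Pareto optimality and the absence of \emph{strong} justified envy, and it upgrades the efficiency to Pareto optimality when utilities are linear. Their second theorem obtains all three properties, but needs one of three side conditions: demand caps that never bind, an Inada property, or an object that is everyone's favorite together with a strictly positive individually rational allocation. A typical random assignment problem meets none of these. It is also where weak optimality says least, since any allocation that satiates one agent is weakly optimal.

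We make three contributions. First, we answer the question affirmatively (Theorem~\ref{thm:main}). Quasi-concavity of utilities is enough, and it cannot be dropped. The allocation is fair in a stronger sense than required: if anyone envies Bob, then Bob gets his reservation utility and no more.

Second, we clarify the role of markets. The allocation can be taken to be a pseudo-market equilibrium whenever some individually rational allocation is strictly positive, with no need for a common favorite object (Theorem~\ref{thm:market}). In general, however, no price vector supports it (Example~\ref{ex:noprices}). So Theorem~\ref{thm:main} cannot be reached by improving an equilibrium existence theorem for the original economy.

Third, we ask whether exact existence survives quantitative constraints, for which EMZ obtain only the approximate and weak conclusions. It does if the constraints bear on individual bundles and on group totals, as in each of their applications (Theorem~\ref{thm:aggregative}). It also does if the constraints are polyhedral and utilities are concave and piecewise linear (Theorem~\ref{thm:convex}). But under the general hypotheses of their theorem on constraints, Pareto optimality and fairness can be incompatible (Theorem~\ref{thm:counter}).

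Section~\ref{sec:RL} reviews related work and Section~\ref{sec:model} sets out the model. The results are stated in Sections~\ref{sec:main} and~\ref{sec:constraints} and discussed in Section~\ref{sec:discussion}. The remaining sections contain the proofs.

\section{Related literature}\label{sec:RL}

Without reservation utilities, markets with equal incomes yield efficient and envy-free allocations \citep{Varian,HZ}. Our model, justified envy, and its extension to chains of exchanges are all taken from EMZ. Ordinal precursors of justified envy appear in \citet{Yilmaz} and \citet{AS}. We also borrow from EMZ the idea of equalizing incomes except where an agent needs more to afford her reservation utility, and they already note that only such agents can be envied in their equilibria. For pseudo-markets with endowments, \citet{EMZconstrained} and \citet{GTV} obtain approximate guarantees. We know of no work that gives the three exact properties in the general model.

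Our equilibrium lemma combines those incomes with standard devices. Prices in the unit ball are due to \citet{Bergstrom}, slack in the budgets of a satiable economy appears in \citet{AD} and \citet{MasColell}, and the choice of a cheapest optimal bundle is from \citet{HZ}. The new step is the reduction that precedes the lemma. It is related in spirit to hierarchies of prices \citep{Florig}, but needs only one price vector.

Another literature studies envy-free lotteries over feasible sets that are closed under swapping bundles. \citet{ColeTao} obtain Pareto optimality when there are finitely many outcomes, and leave the divisible case open. \citet{Vakarova} allows compact sets of outcomes and obtains weak Pareto optimality. \citet{BBR} and \citet{EEV} follow Cole and Tao in using welfare weights bounded away from zero, and obtain efficient, approximately envy-free lotteries. The latter paper then passes to the limit in a closed Pareto set. Our proof of Theorem~\ref{thm:convex} adapts this method to participation constraints. \citet{BBR} also show that efficiency and envy-freeness can conflict when preferences are intransitive. Our counterexample has concave or linear utilities. It exploits the classical fact that the Pareto frontier of a convex set need not be closed \citep{ABB}.

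\section{The model}\label{sec:model}

\subsection{Notation and preliminary definitions}
For vectors, $x<y$ means $x\le y$ and $x\ne y$, while $x\gg0$ means that all coordinates are positive. The unit simplex in $\R^L$ is $\Delta$, and $\one$ is a vector of ones. A function $u$ is \df{monotone} if $x<y$ implies $u(x)<u(y)$ on its domain, and \df{quasi-concave} if its upper contour sets are convex.

\subsection{Allocation problems}
There are objects $O=\{1,\dots,L\}$ with supplies $Q=(q_l)_{l\in O}\gg0$, and agents $I=\{1,\dots,N\}$. Agent $i$ has a demand cap $c^i>0$ and the consumption space
\[
C^i=\Big\{z\in\R^L_+:\sum_l z_l\le c^i\Big\}.
\]
She has a continuous and monotone utility $u^i:C^i\to\R$, set to $-\infty$ outside $C^i$, and a reservation utility $\tu^i\in\R$. We assume $\sum_l q_l\le\sum_i c^i$. An \df{allocation} is a profile $x\in\prod_iC^i$ with $\sum_ix^i=Q$, and $\A$ is the set of allocations.

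\subsection{Individual rationality and Pareto optimality}
A bundle $z$ is \df{acceptable} to $i$ if $u^i(z)\ge\tu^i$. Her \df{surplus} at $x$ is $u^i(x^i)-\tu^i$. An allocation is \df{individually rational} (IR) if every surplus is nonnegative. As in EMZ, we assume throughout that an IR allocation exists.

A profile \df{dominates} another if every agent likes it at least as much and some agent likes it more. An allocation is \df{Pareto optimal} (PO) if no allocation dominates it. It is \df{weakly} Pareto optimal if no allocation is strictly better for everyone.

\subsection{Fairness}
Agent $i$ \df{envies} $j$ at $x$ if $u^i(x^j)>u^i(x^i)$. The envy is \df{justified} if $u^j(x^i)\ge\tu^j$, and \df{strong} if this inequality is strict. There is \df{justified envy by exchange} if there are distinct agents $i_1,\dots,i_n$, $n\ge2$, such that $i_k$ envies $i_{k+1}$ for each $k<n$ and $x^{i_1}$ is acceptable to $i_n$. Justified envy is the case $n=2$.

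We work with a different criterion. Agent $i$ has \df{surplus envy} towards $j$ if she envies $j$ and $j$ has positive surplus.

\begin{lemma}\label{lem:surplus}
A PO allocation with no surplus envy has no justified envy, and no justified envy by exchange.
\end{lemma}

\begin{proof}
Suppose that $i_1,\dots,i_n$ is a chain as above. Agent $i_n$ is envied, so $u^{i_n}(x^{i_n})\le\tu^{i_n}\le u^{i_n}(x^{i_1})$. Give $x^{i_{k+1}}$ to $i_k$ for $k<n$, and $x^{i_1}$ to $i_n$. The resulting allocation dominates $x$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
If utilities are quasi-concave, there is an allocation that is individually rational, Pareto optimal, and has no surplus envy. In particular, it has no justified envy and no justified envy by exchange.
\end{theorem}

For a price vector $p$, let $e^i(p)$ be the least cost of a bundle acceptable to $i$.

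\begin{theorem}\label{thm:market}
Suppose that utilities are quasi-concave and that some IR allocation is strictly positive. Then there are $p\in\Delta$, $m\ge0$, and an allocation $x$ as in Theorem~\ref{thm:main} such that each $x^i$ maximizes $u^i$ over
\[
\big\{z\in C^i:\ p\cdot z\le\max\{m,e^i(p)\}\big\}.
\]
\end{theorem}

\subsection{Remarks on Theorem~\ref{thm:main}}
The theorem implies all three statements of EMZ's Theorem~1; for the approximate one, apply it to the reservation utilities $\tu^i-\ep$. It also removes the Lipschitz condition from their Corollary~1 while strengthening its conclusion.

Quasi-concavity cannot be dropped. Take two objects in unit supply and two agents with $c^i=1$, $\tu^i=0$ and $u^i(z)=2z_1^2+z_2^2$. All envy is justified, and the only envy-free allocation is equal division, which gives each agent $3/4$. Giving each agent a whole object is better for both.

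The proof avoids limits, which can destroy Pareto optimality. Call an agent \df{tight} if her surplus is zero at every IR allocation, and \df{free} otherwise. Tight agents can safely be envied. We take them out of the market and regard what they can leave to the others as a production set. We also withdraw any object of which they can leave nothing. In the economy that remains, one allocation gives every agent a positive surplus, and there is an equilibrium with a \emph{positive} common income. This rules out the zero incomes against which the side conditions in EMZ guard. Finally, a tight agent cannot envy an agent with positive surplus, for she could then be given some surplus herself.

\subsection{Remarks on Theorem~\ref{thm:market}}
The theorem deletes the common favorite object from the third condition in EMZ's Theorem~2. Some hypothesis has to remain.

\begin{example}\label{ex:noprices}
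There are two agents with $c^1=c^2=1$, and $Q=(\frac12,\frac34,\frac34)$. Let
\[
u^1(z)=2z_1+z_2+z_3-\tfrac14(z_2-z_3)^2,\qquad u^2(z)=z_1+2z_2+z_3,
\]
with $\tu^1=\frac32$ and $\tu^2=0$. Both utilities are concave and monotone. Each agent holds one unit in any allocation, so the only IR allocation is $x^1=(\frac12,\frac14,\frac14)$, $x^2=(0,\frac12,\frac12)$.

No $p\in\R^3$ and no incomes make both bundles optimal. Agent~2 would trade object~3 for object~2 unless $p_2>p_3$. But then, for small $\kappa>0$, the direction $(\kappa,-1,1-\kappa)$ has negative cost, agent~1 can move along it within $C^1$, and her utility has derivative $\kappa>0$ along it.
\end{example}

\section{Efficient and fair assignment under constraints}\label{sec:constraints}

\subsection{Constrained allocations}
Now let the feasible allocations form a closed convex set $\AC\subseteq\A$ that contains an IR allocation. Pareto optimality is relative to $\AC$. Write $x_{i\leftrightarrow j}$ for $x$ with the bundles of $i$ and $j$ exchanged. Following EMZ, $i$ and $j$ are of \df{equal type}, $i\sim j$, if $x_{i\leftrightarrow j}\in\AC$ for all $x\in\AC$. This is an equivalence relation, and any permutation of bundles within a type preserves feasibility. Hence Lemma~\ref{lem:surplus} holds, with the same proof, for envy within any set of agents of equal type.

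For concave utilities, EMZ's Theorem~3 gives an IR, weakly Pareto optimal allocation with no strong justified envy between agents of equal type. We give two conditions under which both qualifiers can be removed, and then show that they cannot be removed in general.

Say that $\AC$ is \df{aggregative} for a partition of $I$ into groups $T_1,\dots,T_K$ if there are closed convex sets $E_k\subseteq\bigcap_{i\in T_k}C^i$ and $W\subseteq\R^{LK}$ such that
\[
\AC=\Big\{x\in\A:\ x^i\in E_k\text{ for all $k$ and }i\in T_k,\quad \Big(\sum_{i\in T_k}x^i\Big)_{k=1}^K\in W\Big\}.
\]
Members of the same group are then of equal type.

\begin{theorem}\label{thm:aggregative}
If utilities are quasi-concave and $\AC$ is aggregative, there is an IR and PO allocation in $\AC$ with no surplus envy, and hence no justified envy, within any group.
\end{theorem}

\begin{theorem}\label{thm:convex}
Let utilities be concave and let $\AC$ be closed and convex.
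\begin{enumerate}
\item For every $\ep>0$ there is an IR and PO allocation $x\in\AC$ such that
\[
\min\{u^i(x^j)-u^i(x^i),\ u^j(x^j)-\tu^j\}\le\ep\quad\text{whenever }i\sim j.
\]
\item Suppose that $\AC$ is a polytope and each $u^i$ is, on $C^i$, a minimum of finitely many affine functions. Then there is an IR and PO allocation in $\AC$ with no surplus envy, and hence no justified envy, between agents of equal type.
\end{enumerate}
\end{theorem}

\subsection{Constraint structures}
A \df{quota} bounds $\sum_{(i,l)\in H}x^i_l$ above and below by integers, for some $H\subseteq I\times O$. A collection $\HH$ of quotas is a \df{bihierarchy} if its sets, together with the rows $\{i\}\times O$ and columns $I\times\{l\}$, can be divided into two families within each of which any two sets are nested or disjoint. This is the implementability condition of \citet{BCKM}, which EMZ assume in the background.

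EMZ consider three applications: floors and ceilings for each group of students at each school, regional caps, and individual course requirements. All three, and any combination of them, are aggregative once agents are grouped so that members of a group share a demand cap and face the same quotas.

More generally, a bihierarchy is aggregative if members of a group share a demand cap and exchanging their names leaves the list $\HH$ unchanged.\footnote{Let $N,L\ge2$. Rows lie in one family and columns in the other. So each $H$ lies within a row, or is a union of columns, or has the form $S\times O$ or $S\times\{l\}$ with $2\le|S|<N$. In the last two cases $S$ is a union of groups. Otherwise, exchanging some $i\in S$ with some $j\notin S$ in her group gives a second set that must lie in the same family as $H$, meets $H$, and is not nested with it.} Equal type, however, only asks for symmetry of the feasible set. The difference matters.

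\begin{theorem}\label{thm:counter}
There are constrained problems in which every allocation is IR and every PO allocation has strong justified envy between two agents of equal type. One can require either of the following:
\begin{enumerate}
\item utilities are concave, and $\AC$ is the polytope defined by a bihierarchy;
\item utilities are linear, and $\AC$ is closed and convex.
\end{enumerate}
\end{theorem}

Thus the exact version of EMZ's Theorem~3 is false, and neither hypothesis in Theorem~\ref{thm:convex}(2) can be dropped. In the examples, the constraints force three agents to consume equal amounts of certain objects, which thereby become public goods.

\section{Discussion}\label{sec:discussion}

\subsection{Lotteries over divisible allocations}
The example for Theorem~\ref{thm:counter}(2) involves three agents whose joint feasible set is compact, convex and closed under swaps. The other agents only absorb leftovers. Utilities are linear, so a lottery is equivalent to its mean, and no lottery is both envy-free and Pareto optimal. Hence the theorem of \citet{ColeTao} does not extend to all compact swappable sets of divisible allocations. For the same reason, weak optimality cannot be replaced by optimality in the theorem of \citet{Vakarova}, even under expected utility.

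\subsection{School choice}
EMZ suggest expressing students' rights through an initial lottery, whose utility becomes the reservation utility. Suppose that this lottery respects the district's floors and ceilings for each group. Theorem~\ref{thm:aggregative} then gives a Pareto optimal assignment that respects the same bounds and harms no one. A student can be envied within her group only if she gains nothing over her initial lottery. Like EMZ, we prove existence only, and make no claim about incentives or computation.

\section{Preliminary lemmas}\label{sec:lemmas}

In Sections~\ref{sec:lemmas}--\ref{sec:proofagg}, utilities are quasi-concave.

\subsection{Tight and free agents}

\begin{lemma}\label{lem:segment}
For every agent $i$, all $z,z'\in C^i$, $\alpha\in\R$ and $\theta\in(0,1]$,
\begin{equation}\label{eq:S}
u^i(z)>\alpha\ \text{ and }\ u^i(z')\ge\alpha\quad\Longrightarrow\quad u^i(\theta z+(1-\theta)z')>\alpha.
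\end{equation}
\end{lemma}

\begin{proof}
If $z=0$, monotonicity suffices. Otherwise choose $\rho\in(0,1)$ with $u^i(\rho z)\ge\alpha$. By monotonicity and quasi-concavity,
$u^i(\theta z+(1-\theta)z')>u^i(\theta\rho z+(1-\theta)z')\ge\alpha$.
\end{proof}

Let $Z$ be the set of tight agents and $F=I\setminus Z$ the set of free agents. Under constraints, tightness refers to the IR allocations in $\AC$. An allocation that dominates an IR allocation is itself IR. So if $F=\emptyset$, every IR allocation is PO and has no surplus envy, and Theorems~\ref{thm:main} and~\ref{thm:aggregative} hold.

If $F\ne\emptyset$, pick for each $i\in F$ an IR allocation that gives her positive surplus, and let $\bar x$ be the average of these allocations. It is IR, and by \eqref{eq:S},
\begin{equation}\label{eq:xbar}
u^i(\bar x^i)>\tu^i\quad\text{for all }i\in F.
\end{equation}

\subsection{Equilibrium in a reduced economy}
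A \df{reduced economy} has a finite nonempty set of agents and a nonempty compact convex set $Y$ in a Euclidean space. Each agent has a compact convex set $D^i$ in that space, a continuous quasi-concave $u^i:D^i\to\R$ satisfying \eqref{eq:S}, and a reservation utility $\tu^i$ that some point of $D^i$ attains or exceeds. A profile $x\in\prod_iD^i$ is \df{feasible} if $\sum_ix^i\in Y$. Let $V$ be the linear span of $\sum_iD^i-Y$, and put
\[
b^i(p)=\min_{z\in D^i}p\cdot z,\qquad e^i(p)=\min_{z\in D^i,\ u^i(z)\ge\tu^i}p\cdot z,\qquad \pi(p)=\max_{y\in Y}p\cdot y.
\]
These functions are continuous in $p$. Consider the condition
\begin{equation}\label{eq:slack}
\sum_ie^i(p)<\pi(p)\quad\text{for all }p\in V\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:slater}
Condition \eqref{eq:slack} holds if some feasible profile gives every agent positive surplus and $\sum_ib^i(p)<\pi(p)$ for all $p\in V\setminus\{0\}$.
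\end{lemma}

\begin{proof}
Let $x$ be such a profile, and let $z^i\in D^i$ cost $b^i(p)$. For small $\theta>0$, each bundle $(1-\theta)x^i+\theta z^i$ is acceptable. Hence $\sum_ie^i(p)\le(1-\theta)\pi(p)+\theta\sum_ib^i(p)<\pi(p)$.
\end{proof}

\begin{lemma}\label{lem:eq}
Under \eqref{eq:slack}, there are $p\in V$, $m>0$ and a feasible profile $x$ such that:
\begin{enumerate}
\item each $x^i$ is acceptable, and maximizes $u^i$ among the bundles in $D^i$ that cost at most $\max\{e^i(p),b^i(p)+m\}$;
\item $p\cdot\sum_ix^i=\pi(p)$, and no feasible profile dominates $x$;
\item if $b^i(p)=b^j(p)$, $x^j\in D^i$ and $u^i(x^j)>u^i(x^i)$, then $u^j(x^j)=\tu^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Incomes.} Let $B$ be the closed Euclidean unit ball of $V$. For $p\in B$, consider the following equation in $m\ge0$:
\begin{equation}\label{eq:income}
\sum_i\max\{e^i(p),b^i(p)+m\}=\pi(p)+1-\|p\|.
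\end{equation}
The left side is convex in $m$ and tends to infinity. At $m=0$ it equals $\sum_ie^i(p)$, which is less than the right side: by \eqref{eq:slack} if $p\ne0$, and trivially if $p=0$. So there is a unique solution $m(p)$, and it is positive. The function $m(\cdot)$ is bounded and has a closed graph, so it is continuous. Put $m^i(p)=\max\{e^i(p),b^i(p)+m(p)\}$.

\emph{Demand.} Since $m^i(p)>b^i(p)$, the budget set $\{z\in D^i:p\cdot z\le m^i(p)\}$ is a continuous correspondence of $p$. Let $\sigma^i(p)$ be the least cost of a global maximizer of $u^i$ on $D^i$; it is continuous in $p$. Let $d^i(p)$ be the set of maximizers of $u^i$ on the budget set that cost at most $\sigma^i(p)$. This set is convex, and $d^i$ has a closed graph by the maximum theorem. We claim that $d^i(p)$ is nonempty, and that for $z\in d^i(p)$ and $z'\in D^i$,
\begin{equation}\label{eq:cheap}
u^i(z')\ge u^i(z)\quad\Longrightarrow\quad p\cdot z'\ge p\cdot z.
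\end{equation}
If $m^i(p)\ge\sigma^i(p)$, then $d^i(p)$ consists of the cheapest global maximizers, and the claim is clear. If $m^i(p)<\sigma^i(p)$, then $d^i(p)$ consists of all maximizers on the budget set, and none of them is a global maximizer. Suppose that $z'$ violates \eqref{eq:cheap}. A small move from $z'$ towards a global maximizer is affordable, and by \eqref{eq:S} it is strictly better than $z$. This contradiction proves the claim.

\emph{Fixed point.} To each $(p,x,y)\in B\times\prod_iD^i\times Y$ assign the set
\[
\operatorname*{argmax}_{p'\in B}\ p'\cdot\Big(\sum_ix^i-y\Big)\ \times\ \prod_id^i(p)\ \times\ \operatorname*{argmax}_{y'\in Y}\ p\cdot y'.
\]
Kakutani's theorem gives a fixed point $(p,x,y)$. Let $\zeta=\sum_ix^i-y\in V$. By \eqref{eq:income}, $p\cdot\zeta\le1-\|p\|$. If $\zeta\neq0$, then $p=\zeta/\|\zeta\|$ and the inequality reads $\|\zeta\|\le0$. Hence $\zeta=0$, so $x$ is feasible and $p\cdot\sum_ix^i=\pi(p)$. Set $m=m(p)$.

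\emph{Properties.} Statement (1) holds because $m^i(p)\ge e^i(p)$. Suppose that $x'$ dominates $x$. By \eqref{eq:cheap}, each bundle in $x'$ costs at least as much as the corresponding bundle in $x$. A strictly preferred bundle is unaffordable, so it costs strictly more. Thus $p\cdot\sum_ix'^i>\pi(p)$ and $x'$ is infeasible, which proves (2).

Under the hypotheses of (3), we have $p\cdot x^j>m^i(p)\ge b^j(p)+m$. Since $j$ can afford $x^j$, it follows that $e^j(p)\ge p\cdot x^j>b^j(p)$. If $u^j(x^j)>\tu^j$, a small move from $x^j$ towards a cheapest point of $D^j$ would be acceptable and cost less than $e^j(p)$. This is impossible.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:market}}

A \df{partial allocation} is a profile $x\in\prod_iC^i$ with $\sum_ix^i\le Q$. If it is not an allocation, then some object is left over and, since $\sum_lq_l\le\sum_ic^i$, some agent has room for more of it. This has two consequences.
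\begin{itemize}
\item[(P1)] A partial allocation that no partial allocation dominates is a PO allocation.
\item[(P2)] Every partial allocation lies below an allocation: take a partial allocation above it with maximal total consumption. By monotonicity, tight agents therefore have zero surplus at every IR partial allocation.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:main}}
We may assume $F\neq\emptyset$. Let
\[
R=\R^L_+\cap\Big\{Q-\sum_{j\in Z}z^j:\ z^j\text{ is acceptable to $j$ for all }j\in Z\Big\}.
\]
This set is nonempty, compact and convex. Let $O'$ be the set of objects $l$ with $r_l>0$ for some $r\in R$, and regard $\R^{O'}$ as a subspace of $\R^L$, so that $R\subseteq\R^{O'}$. Define a reduced economy in $\R^{O'}$, with agents $F$, by
\[
D^i=C^i\cap\R^{O'},\qquad Y=\{y\in\R^{O'}:\ -\one\le y\le r\text{ for some }r\in R\}.
\]
A profile in $\prod_{i\in F}C^i$ is feasible in this economy if and only if it extends to a partial allocation that gives acceptable bundles to the tight agents. In particular, $(\bar x^i)_{i\in F}$ is feasible.

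By convexity, $R$ contains a vector that is positive on all of $O'$. So $0$ is interior to $Y$. Since also $0\in D^i$, we have $\sum_ib^i(p)\le0<\pi(p)$ for every nonzero $p\in\R^{O'}$. By \eqref{eq:xbar} and Lemma~\ref{lem:slater}, condition \eqref{eq:slack} holds. Take $p$ and $(x^i)_{i\in F}$ from Lemma~\ref{lem:eq}, and extend the profile to an IR partial allocation $x$.

\emph{Pareto optimality.} Suppose that a partial allocation $x'$ dominates $x$. Then $x'$ is IR, so by (P2) the tight agents are indifferent between $x$ and $x'$. Hence $(x'^i)_{i\in F}$ is feasible in the reduced economy and dominates $(x^i)_{i\in F}$, contrary to Lemma~\ref{lem:eq}(2). By (P1), $x$ is a PO allocation.

\emph{No surplus envy.} The vector $y=\sum_{i\in F}x^i$ is nonnegative, so it stays in $Y$ when any coordinate in $O'$ is lowered by one. Since $p\cdot y=\pi(p)$, we get $p\ge0$. Therefore $b^i(p)=0$ for all $i\in F$.

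Suppose that $i$ envies $j$ and that $j$ has positive surplus. Then $j\in F$ and $x^j\in C^i$. If $i\in F$, then $x^j\in D^i$, and Lemma~\ref{lem:eq}(3) is contradicted. If $i\in Z$, give $i$ the bundle $(1-\theta)x^i+\theta x^j$ and give $j$ the bundle $(1-\theta)x^j$. For small $\theta>0$ this yields an IR partial allocation. By \eqref{eq:S} it gives $i$ positive surplus, contradicting (P2).

Lemma~\ref{lem:surplus} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:market}}
Let $\tilde x\gg0$ be an IR allocation. Suppose first that $\sum_ie^i(p)\ge p\cdot Q$ for some $p\in\Delta$. Then every IR allocation $x$ satisfies $p\cdot x^i=e^i(p)$ for all $i$. In particular, $e^i(p)=p\cdot\tilde x^i>0$. No bundle that costs at most $e^i(p)$ gives $i$ more than $\tu^i$, because a slightly smaller multiple of it would be acceptable and cost less than $e^i(p)$. So all agents are tight, and the theorem holds with $x=\tilde x$ and $m=0$.

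Now suppose that $\sum_ie^i(p)<p\cdot Q$ for all $p\in\Delta$. Consider the reduced economy with agents $I$, $D^i=C^i$ and $Y=\{y:-\one\le y\le Q\}$. Its feasible profiles are the partial allocations. For $p\neq0$ with positive and negative parts $p^+$ and $p^-$,
\[
\sum_ie^i(p)\le\sum_ie^i(p^+)\le p^+\cdot Q\le p^+\cdot Q+p^-\cdot\one=\pi(p).
\]
The second inequality is strict if $p^+\ne0$, and the third is strict if $p^-\neq0$. So Lemma~\ref{lem:eq} applies. As in the previous proof, $p\ge0$ and $b^i(p)=0$ for all $i$. By that lemma and (P1), $x$ is an IR and PO allocation with no surplus envy, and each bundle is optimal at the income $\max\{m,e^i(p)\}$. If $p\ne0$, rescale $(p,m)$ so that $p\in\Delta$. If $p=0$, every agent is satiated, and we may use any price in $\Delta$ with $m=\max_ic^i$. \qed

\section{Proof of Theorem~\ref{thm:aggregative}}\label{sec:proofagg}

Again assume $F\ne\emptyset$. Identify the bundle of an agent in $T_k$ with the vector of $\R^{LK}$ that has this bundle in block $k$ and zeros elsewhere. Then membership in $\AC$ depends only on the conditions $x^i\in E_k$ and on the sum $\sum_ix^i\in\R^{LK}$.

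Let $\mathcal B$ be the set of profiles $(x^i)_{i\in F}$ that extend to an allocation in $\AC$ giving acceptable bundles to the tight agents. It is compact and convex, and contains $(\bar x^i)_{i\in F}$. Define a reduced economy with agents $F$ by
\[
D^i=\{x^i:x\in\mathcal B\},\qquad Y=\Big\{\sum_{i\in F}x^i:\ x\in\mathcal B\Big\}.
\]
Its feasible profiles are exactly the elements of $\mathcal B$. Indeed, a feasible profile meets the conditions $x^i\in E_k$ and has the same sum as some element of $\mathcal B$, so the same bundles for the tight agents complete it. The set $\mathcal B$ is invariant under exchanging two free agents $i,j$ of the same group. For such agents, $D^i=D^j$ and hence $b^i=b^j$.

Let $p\in V$ satisfy $\sum_ib^i(p)\ge\pi(p)$. For every $x\in\mathcal B$,
\[
\sum_ib^i(p)\le\sum_ip\cdot x^i\le\pi(p),
\]
so $p\cdot x^i=b^i(p)$ for each $i$ and $p\cdot\sum_ix^i=\pi(p)$. Thus $p$ is constant on each $D^i$ and on $Y$, and vanishes on $\sum_iD^i-Y$. Since $p\in V$, this forces $p=0$. By \eqref{eq:xbar} and Lemma~\ref{lem:slater}, condition \eqref{eq:slack} holds. Extend the profile given by Lemma~\ref{lem:eq} to an IR allocation $x\in\AC$.

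An allocation in $\AC$ that dominates $x$ is IR, so it leaves the tight agents indifferent. Its restriction to $F$ lies in $\mathcal B$ and contradicts Lemma~\ref{lem:eq}(2). Hence $x$ is PO.

Suppose that $i$ envies $j$, that they are in the same group, and that $j$ has positive surplus. Then $j\in F$, and Lemma~\ref{lem:eq}(3) rules out $i\in F$. If $i\in Z$, then for small $\theta>0$ the allocation $(1-\theta)x+\theta x_{i\leftrightarrow j}\in\AC$ is IR. By \eqref{eq:S} it gives $i$ positive surplus, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:convex}}

\subsection{Statement (1)}
Let $X$ be the compact convex set of IR allocations in $\AC$. For $x\in X$, define
\[
\gamma^j(x)=\min\Big\{u^j(x^j)-\tu^j,\ \max_{i\sim j}\,[u^i(x^j)-u^i(x^i)]\Big\}.
\]
This function is continuous, since $i\sim j$ implies $x^j\in C^i$. Choose $M>\ep$ with $\max_{C^i}u^i-\min_{C^i}u^i\le M$ for all $i$, and let $\eta=\frac12(\ep/M)^N$. By Kakutani's theorem there is a pair $(x,\la)\in X\times[\eta,1]^N$ such that
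\[
x\in\operatorname*{argmax}_{x'\in X}\sum_i\la^iu^i(x'^i),\qquad
\la\in\operatorname*{argmin}_{\la'\in[\eta,1]^N}\sum_j\la'^j(\gamma^j(x)-\ep).
\]
The weights are positive and any allocation dominating $x$ is IR, so $x$ is PO. Also, $\gamma^j(x)>\ep$ implies $\la^j=\eta$, and $\la^j<1$ implies $\gamma^j(x)\ge\ep$.

Suppose that $\gamma^j(x)\ge\ep$, and choose $i\sim j$ with $u^i(x^j)-u^i(x^i)\ge\ep$. Agent $j$ has positive surplus, so $(1-\theta)x+\theta x_{i\leftrightarrow j}\in X$ for small $\theta>0$. By concavity, this move changes weighted welfare by at least $\theta(\la^i\ep-\la^jM)$. Hence $\la^i\le(M/\ep)\la^j$.

Now suppose that $\gamma^{j_0}(x)>\ep$ for some $j_0$, so that $\la^{j_0}=\eta$. Repeating the previous step gives agents $j_1,\dots,j_N$ of the same type such that $j_k$ envies $j_{k-1}$ and $\la^{j_k}\le\eta(M/\ep)^k<1$. The last inequality ensures $\gamma^{j_k}(x)\ge\ep$, so the construction can continue at each stage. Some agent occurs twice among $j_0,\dots,j_N$. Trading along the resulting cycle is feasible and dominates $x$, a contradiction. So $\gamma^j(x)\le\ep$ for all $j$.

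\subsection{Statement (2)}
Take allocations $x_n$ from statement (1) with $\ep=1/n$, and pass to a subsequence converging to $x$. Then $x$ is IR and $\gamma^j(x)\le0$ for all $j$, so there is no surplus envy within types. It remains to show that $x$ is PO.

The set
\[
U=\{v\in\R^N:\ \text{for some }y\in\AC,\ v^i\le u^i(y^i)\text{ for all }i\}
\]
is a projection of a polyhedron, hence a polyhedron. Let $v_n$ and $v$ be the utility vectors of $x_n$ and $x$. Suppose that $v+\xi\in U$ with $\xi>0$, and consider one of the finitely many inequalities $\alpha\cdot v'\le\beta$ that define $U$. If it binds at $v$, then $\alpha\cdot\xi\le0$, so it holds at $v_n+\xi/2$. Otherwise it is strict at $v+\xi/2$, so it holds at $v_n+\xi/2$ for large $n$. Thus $v_n+\xi/2\in U$ for large $n$, contradicting the Pareto optimality of $x_n$. \qed

\section{Proof of Theorem~\ref{thm:counter}}

\subsection{An economy with public goods}
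In this subsection, subscripts index agents. Three agents choose public goods $g,h\ge0$ and private goods $w_j,v_j\ge0$ subject to
\begin{equation}\label{eq:P}
g+h+w_1+w_2+w_3=1,\qquad v_1+v_2+v_3=1.
\end{equation}
Agent $j$'s bundle is $(g,h,w_j,v_j)$. Put
\[
a_j=\frac h2+w_j,\qquad s_j=\frac{a_j^2}{2+v_j+2g}.
\]
The utilities that agents $1$, $2$ and $3$ derive from $j$'s bundle are, respectively,
\begin{equation}\label{eq:U}
a_j-s_j,\qquad a_j+g,\qquad a_j+v_j-g-s_j.
\end{equation}
These functions are smooth and concave on the nonnegative orthant. Under \eqref{eq:P} we have $0\le a_j\le1$. So $s_j\le a_j/2$, and $a_j-s_j$ is strictly increasing in $a_j$ for fixed $g$ and $v_j$.

\begin{lemma}\label{lem:public}
This economy has no envy-free and Pareto optimal outcome. The same is true if the $s_j$ are instead choice variables, subject to
\begin{equation}\label{eq:relax}
\frac{a_j^2}{2+v_j+2g}\le s_j\le\frac{a_j}2.
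\end{equation}
\end{lemma}

\begin{proof}
Suppose that an outcome is envy-free and PO. In the second version, optimality puts $s_1$ and $s_3$ at their lower bounds, and agent~2 does not care about $s_2$. We use no property of $s_2$ beyond $s_2\le a_2/2$, and after each change below we reset every $s_j$ to its lower bound. So one argument covers both versions. Let $\delta>0$ be small.

Agent~2 envies no one, so $w_2\ge w_1$ and $w_2\ge w_3$. If $w_1>0$, lower $w_1$ and $w_2$ by $\delta$ and raise $h$ by $2\delta$. This keeps $a_1$ and $a_2$ fixed and raises $a_3$, a Pareto improvement. If $w_3>0$, the same change with $w_3$ in place of $w_1$ benefits agent~1. Hence $w_1=w_3=0$ and $a_1=a_3=h/2$.

\emph{Case 1: $h=0$.} Agent~1 gets utility $0$ and values the bundle of agent~2 at $a_2-s_2\ge w_2/2$. So $w_2=0$ and $g=1$, and the utilities are $(0,1,v_3-1)$. Setting $g=0$ and $w_2=1$ gives $(0,1,v_3)$, a Pareto improvement.

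\emph{Case 2: $h>0$.} The bundles of agents 1 and 3 differ only in the good $v$. Since $a_1=a_3>0$, both agents strictly prefer more of it, so envy-freeness gives $v_1=v_3$. Agent~2 does not value this good, so optimality gives $v_2=0$. Thus $v_1=1/2$.

Now lower $h$ by $2\delta$, raise $g$ and $w_1$ by $\delta$ each, and move $2\delta$ of the good $v$ from agent~1 to agent~3. This respects \eqref{eq:P}. Both $a_1$ and $v_1+2g$ are unchanged, so agent~1 is indifferent. So is agent~2, since $a_2+g$ is unchanged. For agent~3, $a_3+v_3-g$ is unchanged, while $s_3$ strictly falls because its numerator falls and its denominator rises. This is again a Pareto improvement.
\end{proof}

\subsection{Embedding in the model}
There are six agents, with caps $(4,4,4,2,2,3)$. There are eight objects, named $g,h,w,v$ and $\bar g,\bar h,\bar w,\bar v$, with supplies
\[
q_g=q_{\bar g}=q_h=q_{\bar h}=q_{\bar w}=3,\qquad q_{\bar v}=2,\qquad q_w=q_v=1.
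\]
Total supply is $19$, the sum of the caps, so every cap binds in every allocation. Impose the following quotas:
\begin{enumerate}
\item[(a)] $x^i_l+x^i_{\bar l}=1$ for $i\in\{1,2,3\}$ and $l\in\{g,h,w,v\}$, and also for $i\in\{4,5\}$ and $l\in\{g,h\}$;
\item[(b)] $x^6_v+x^6_{\bar v}=0$ and $x^6_{\bar g}+x^6_{\bar h}+x^6_{\bar w}=1$;
\item[(c)] $x^1_l+x^4_l=x^4_{\bar l}+x^2_{\bar l}=x^2_l+x^5_l=x^5_{\bar l}+x^3_{\bar l}=1$ for $l\in\{g,h\}$.
\end{enumerate}
The sets in (a) and (b) are disjoint subsets of rows, and those in (c) are disjoint subsets of columns. So the quotas form a bihierarchy.

By (a) and (c), agents 1, 2 and 3 hold a common amount of object $g$, which we also call $g$, and $1-g$ of object $\bar g$. Agents 4 and 5 hold the reverse amounts. The same applies to $h$, and the caps of agents 4 and 5 leave them room for nothing else. Write $w_j=x^j_w$ and $v_j=x^j_v$ for $j\le3$. Market clearing gives agent~6 the amounts $g$, $h$ and $w_1+w_2+w_3$ of the objects $\bar g$, $\bar h$ and $\bar w$. So (b) is equivalent to \eqref{eq:P}. Conversely, every nonnegative solution of \eqref{eq:P} determines an allocation in $\AC$ in this way. Exchanging the bundles of two of the agents 1, 2, 3 only permutes the pairs $(w_j,v_j)$. Hence these three agents are of equal type.

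Give agents 4, 5 and 6 the utility $\sum_lz_l$, which is constant across allocations. Give agents 1, 2 and 3 the utilities \eqref{eq:U}, computed from the coordinates $(z_g,z_h,z_w,z_v)$, plus $\kappa\sum_lz_l$. For large $\kappa$ these functions are monotone on $C^i$. The added term equals $4\kappa$ at every bundle that these agents can receive, so it affects no comparison. Finally, set $\tu^i=u^i(0)$. Then every allocation is IR, and any envy among agents 1, 2 and 3 is strong justified envy. Lemma~\ref{lem:public} proves statement~(1).

For statement (2), add two objects $s$ and $\bar s$, each with supply $3$. Raise the caps of agents 1, 2 and 3 by one, and that of agent~6 by three. For $j\le3$, require $x^j_s+x^j_{\bar s}=1$, and impose the closed convex constraint \eqref{eq:relax} on $s_j=x^j_s$. Agent~6 takes the rest of the two new objects. Agents 1, 2 and 3 remain of equal type. The utilities \eqref{eq:U}, with $s_j$ now a coordinate of the bundle, are linear, and we make them monotone as before. The second part of Lemma~\ref{lem:public} finishes the proof. \qed

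\end{document}
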